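\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\title{\bf List Ramsey numbers of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $s\ge3$ and $k\ge2$, the list Ramsey number $R_\ell(K_s,k)$ is the least $n$ such that the edges of $K_n$ can be given lists of $k$ colours so that every colouring from these lists has a monochromatic $K_s$. Results of Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o, and of Fox, He, Luo and Xu, place $\log R_\ell(K_s,k)$ between constant multiples of $k\log s$ and $ks\log s$ when $k$ is large. We prove that $R_\ell(K_s,k)=2^{\Theta(ks)}$ for all $s$ and $k$, where the implied constants are absolute. The same holds for $\lambda$-list assignments, for every partition $\lambda$ of $k$ into a bounded number of parts. The lower bound extends to complete $r$-uniform hypergraphs, with exponent of order $ks^{r-1}$.

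\medskip
\noindent{\bf Keywords:} list Ramsey number, $\lambda$-list assignment, multicolour Ramsey number.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R(K_s,k)$ is the least $n$ such that every colouring of the edges of $K_n$ with $k$ colours has a monochromatic $K_s$. A \emph{$k$-list assignment} of $E(K_n)$ is a mapping $L$ which gives each edge $e$ a set $L(e)$ of at least $k$ colours. An \emph{$L$-colouring} chooses a colour from $L(e)$ for each edge $e$. We call $L$ \emph{bad} if every $L$-colouring has a monochromatic $K_s$. The \emph{list Ramsey number} $R_\ell(K_s,k)$ is the least $n$ such that $E(K_n)$ has a bad $k$-list assignment. For the complete $r$-uniform hypergraph $K_s^{(r)}$, the number $R_\ell(K_s^{(r)},k)$ is defined in the same way, with lists on the edges of $K_n^{(r)}$.

The argument of Erd\H{o}s and Szekeres \cite{ES} gives $R(K_s,k)\le k^{ks}$. A product construction \cite{Lefmann} gives $R(K_s,k)\ge 2^{\Omega(ks)}$, and the constant in this exponent was improved in \cite{CF,Wigderson,Sawin}. Since all the lists may be equal, $R_\ell(K_s,k)\le R(K_s,k)$. So the upper bound is inherited by the list Ramsey number. The lower bound constructions are not, as they rely on every colour being available on every edge.

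List Ramsey numbers were introduced by Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o \cite{ABKKS}. They proved, by the container method, that for fixed $s$ the growth in $k$ is at most exponential. Fox, He, Luo and Xu \cite{FHLX} then proved that it is at least exponential. For complete graphs, these two results read as follows.

\begin{theorem}[\cite{ABKKS,FHLX}]\label{thm-known}
For fixed $s\ge3$ and $k\to\infty$,
$$\frac{1}{\mathrm e}(s-1)^k\le R_\ell(K_s,k)\le (s-1+o(1))^{k(s+1)/2}.$$
\end{theorem}

The exponents in Theorem \ref{thm-known} have orders $k\log s$ and $ks\log s$. Choosing the colour of each edge at random from its list gives the further bound $R_\ell(K_s,k)\ge k^{\Omega(s)}$. We know of no later improvement of these orders of magnitude. For example, they only place $\log R_\ell(K_s,s)$ between constant multiples of $s\log s$ and $s^2\log s$. We determine the order of $\log R_\ell(K_s,k)$ for all $s$ and $k$. Neither bound in Theorem \ref{thm-known} has the correct dependence on $s$.

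We work with the $\lambda$-list assignments of X. Zhu \cite{Zhu}. Let $\lambda=\{k_1,\ldots,k_q\}$ be a multi-set of positive integers, with sum $k_\lambda$ and with $|\lambda|=q$ parts. We say $L$ is a \emph{$\lambda$-list assignment} of $E(K_n)$ if its colours can be divided into disjoint \emph{blocks} $C_1,\ldots,C_q$ such that each list has at least $k_i$ colours in $C_i$, for every $i$.

\begin{definition}
For $s\ge 3$, let
$$R_\lambda(K_s)=\min\{n: E(K_n)\text{ has a bad $\lambda$-list assignment}\}.$$
\end{definition}

Let $k=k_\lambda$. Every $\lambda$-list assignment is a $k$-list assignment, and equal lists of size $k$ form a $\lambda$-list assignment. Hence
\begin{equation}\label{eq-sandwich}
R_\ell(K_s,k)\le R_\lambda(K_s)\le R(K_s,k).
\end{equation}
The first inequality is an equality if $\lambda=\{k\}$, and the second is an equality if all parts of $\lambda$ are $1$. Our main result is the following.

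\begin{theorem}\label{thm-main}
There is an absolute constant $c_0>0$ such that for all $s\ge3$ and $k\ge2$,
$$2^{c_0ks}\le R_\ell(K_s,k)\le 2^{28ks}.$$
More generally, if $k_\lambda=k$, then $2^{c_0ks}\le R_\lambda(K_s)\le 2^{28|\lambda|ks}$.
\end{theorem}

The lower bound is proved for hypergraphs of every uniformity.

\begin{theorem}\label{thm-hyper}
For each $r\ge2$ there is an integer $s_0(r)$ such that for all $s\ge s_0(r)$ and $k\ge2$,
$$R_\ell(K_s^{(r)},k)>\exp\left(\frac{k}{500r^2}\binom{s-1}{r-1}\right).$$
\end{theorem}

For fixed $r$ and for $k$ large in terms of $s$, the lower and upper bounds in \cite{FHLX} and \cite{ABKKS} have exponents of order $k\log s$ and $ks^{r-1}\log s$, respectively. So for $r\ge3$, Theorem \ref{thm-hyper} leaves a factor $\log s$ in the exponent, which we do not remove. We have not optimized the constants. In particular, Theorem \ref{thm-main} does not decide the base of the exponential for a fixed small graph such as $K_3$.

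For the lower bound, each colour receives its own random blow-up of an auxiliary graph. This idea goes back to Alon and R\"odl \cite{AR}. It was applied to diagonal Ramsey numbers in \cite{Wigderson,Sawin} and to lists in \cite{FHLX}. In \cite{Wigderson,Sawin}, the edges missed by all the blow-ups receive two reserved colours, but an arbitrary list need not contain a reserved colour. We show that every colour can take such edges in addition to its own blow-up, provided that it takes no edge inside a part of that blow-up.

For the upper bound, our argument loosely resembles the one used by J. Zhu and X. Zhu \cite{ZZ} to study the least order of a $k_\lambda$-chromatic graph that is not $\lambda$-choosable. They build bad assignments block by block from about $2k_\lambda$ colours. They also run an induction in which a reducible configuration allows a group of vertices to be removed together with one block. We build our lists block by block as well. Our reducible configuration removes vertices and lowers the clique numbers of more than half of the colours of one block at once. No theorem of \cite{ZZ} is needed.

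This step replaces the Erd\H{o}s--Szekeres step, which loses a factor $k$ and lowers one clique number. When $\lambda=\{k\}$, ours loses a factor $2^{O(k)}$ and lowers $k$ of them. A similar saving is available in set-colouring Ramsey numbers \cite{CFHMSV}, where each edge carries many colours. Here each edge has only one colour, and the main new tool, Lemma \ref{lem-reduce}, obtains the saving from the variety of the lists.

\section{The lower bound}

In this section we prove Theorem \ref{thm-hyper}, and then derive the lower bound in Theorem \ref{thm-main}. Fix $r\ge2$. The phrase ``$s$ is large'' means large in terms of $r$ only. Let
$$\Delta=\binom{s-1}{r-1},\quad h=\binom sr=\frac{s\Delta}{r},\quad \gamma=\frac1{25r},\quad M=\left\lfloor\exp\left(\frac{\Delta}{20r}\right)\right\rfloor,$$
and write $[M]=\{1,\ldots,M\}$. Note that $\Delta\ge s-1$ when $s>r$.

\begin{definition}
An $r$-uniform hypergraph $\Gamma$ on $[M]$ is \emph{thin} if every $s$-subset of $[M]$ contains at least $h/4$ subsets of size $r$ that are not edges of $\Gamma$.
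\end{definition}

Let each $r$-subset of $[M]$ be an edge independently with probability $1/2$. By Hoeffding's inequality, the resulting hypergraph fails to be thin with probability at most
$$M^s\exp(-h/8)\le\exp(h/20-h/8).$$
So if $s$ is large, it is thin with probability at least $\exp(-\gamma/4)$.

\begin{lemma}\label{lem-miss}
Assume $s$ is large, $S$ is a set of size $s$, and $J$ is a family of $r$-subsets of $S$. Choose a thin hypergraph $\Gamma$ and a mapping $f:S\to[M]$ uniformly and independently. Then
$$\Pr\big(f(e)\notin E(\Gamma)\text{ for all }e\in J\big)\le\exp(-\gamma|J|/2).$$
\end{lemma}

\begin{proof}
We may assume $J\ne\emptyset$. First let $\Gamma$ be uniform among all $r$-uniform hypergraphs on $[M]$. For $v\in S$, let $d(v)\le\Delta$ be the number of members of $J$ containing $v$. Order $S$, and let $T$ be the set of vertices whose image under $f$ equals the image of an earlier vertex.

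At least $|J|-\sum_{v\in T}d(v)$ members of $J$ are disjoint from $T$. As $f$ is injective on $S-T$, their images are distinct $r$-sets. Since $\gamma<\ln2$, the probability of our event, given $f$, is at most
$$\exp\Big(-\gamma|J|+\gamma\sum_{v\in T}d(v)\Big).$$
Whatever the images of the earlier vertices are, $v$ lies in $T$ with probability at most $s/M$. As $s$ is large, $(s/M)\exp(\gamma\Delta)\le 1/(4r)$. Using $\exp(x)-1\le x\exp(x)$, we obtain
\begin{align*}
\mathbb E\exp\Big(\gamma\sum_{v\in T}d(v)\Big)
&\le\prod_{v\in S}\Big(1+\frac sM\big(\exp(\gamma d(v))-1\big)\Big)\\
&\le\prod_{v\in S}\Big(1+\frac{\gamma d(v)}{4r}\Big)\le\exp(\gamma|J|/4).
\end{align*}
So the event has probability at most $\exp(-3\gamma|J|/4)$. Conditioning on $\Gamma$ being thin multiplies this bound by at most $\exp(\gamma/4)\le\exp(\gamma|J|/4)$.
\end{proof}

Assume $s$ is large, $k\ge2$ and $n\le\exp(k\Delta/(500r^2))$. Then
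\begin{equation}\label{eq-n}
n^r\le\exp\Big(\frac{k\Delta}{500r}\Big)\quad\text{and}\quad n^s\le\exp\Big(\frac{\gamma kh}{20}\Big).
\end{equation}
Let $L$ be a $k$-list assignment of the edges of $K_n^{(r)}$. We shall show that $L$ is not bad. We may assume that every list has exactly $k$ colours.

For each colour $c$, choose a thin hypergraph $\Gamma_c$ and a mapping $f_c:V(K_n^{(r)})\to[M]$, with all choices uniform and independent. A colour $c\in L(e)$ is \emph{admissible} for $e$ if $f_c$ is injective on $e$. It is \emph{preferred} by $e$ if $f_c(e)\in E(\Gamma_c)$. Every preferred colour is admissible. Give each edge a preferred colour if it has one. Otherwise give it an admissible colour, if it has one.

\begin{claim}\label{clm-coloured}
The probability that some edge is left uncoloured is less than $1/2$.
\end{claim}

\begin{proof}
A colour in $L(e)$ is inadmissible for $e$ with probability at most $r^2/M$, independently for different colours. By (\ref{eq-n}), the probability in question is at most
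$$n^r\Big(\frac{r^2}{M}\Big)^k\le\Big(\frac{r^2\exp(\Delta/(500r))}{M}\Big)^k,$$
which is less than $1/2$ as $s$ is large.
\end{proof}

\begin{claim}\label{clm-mono}
The probability that there is a monochromatic $K_s^{(r)}$ is less than $1/2$.
\end{claim}

\begin{proof}
Fix a set $S$ of $s$ vertices, and a colour $c$ that lies in the lists of all edges inside $S$. There are at most $k$ such colours. Condition on $\Gamma_c$ and $f_c$. Any two vertices of $S$ lie in a common edge inside $S$. So $S$ cannot be monochromatic in colour $c$ unless $f_c$ is injective on $S$, and we assume that it is.

Let $J$ be the set of edges $e\subseteq S$ with $f_c(e)\notin E(\Gamma_c)$. As $\Gamma_c$ is thin, $|J|\ge h/4$. An edge of $J$ does not prefer $c$. Hence if it receives colour $c$, it has no preferred colour at all.

For each colour $c'\ne c$, let $J_{c'}=\{e\in J:c'\in L(e)\}$. Then $\sum_{c'\ne c}|J_{c'}|=(k-1)|J|$. If $S$ is monochromatic in colour $c$, then for every $c'\ne c$, no edge of $J_{c'}$ prefers $c'$. These events are independent. By Lemma \ref{lem-miss}, they all occur with probability at most
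$$\exp\big(-\gamma(k-1)|J|/2\big)\le\exp(-\gamma kh/16).$$
By (\ref{eq-n}), the sum over all $S$ and $c$ is at most
$$kn^s\exp(-\gamma kh/16)\le k\exp(-\gamma kh/80).$$
As $s$ is large, $\gamma h\ge160$, and this is at most $k\exp(-2k)<1/2$.
\end{proof}

By Claims \ref{clm-coloured} and \ref{clm-mono}, some outcome is an $L$-colouring with no monochromatic $K_s^{(r)}$. This proves Theorem \ref{thm-hyper}.

We turn to the lower bound in Theorem \ref{thm-main}. By (\ref{eq-sandwich}), it is enough to consider $R_\ell(K_s,k)$. Let $s_0=s_0(2)$.

\medskip
\noindent{\bf Case 1}: $s\ge s_0$.
\medskip

By Theorem \ref{thm-hyper}, $R_\ell(K_s,k)>\exp(k(s-1)/2000)\ge2^{ks/3000}$.

\medskip
\noindent{\bf Case 2}: $3\le s<s_0$.
\medskip

Let $n\le2^{k/2}$, and let $L$ be a $k$-list assignment of $E(K_n)$. For each colour, choose an independent uniformly random bipartition of the vertices. Since $\binom n22^{-k}<1$, there is an outcome in which every edge crosses the bipartition of some colour in its list. Give each edge such a colour. All colour classes are then bipartite, so $L$ is not bad. Hence $R_\ell(K_s,k)>2^{k/2}\ge2^{ks/(2s_0)}$.

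\medskip
Thus we may take $c_0=\min\{1/3000,\,1/(2s_0)\}$.

\section{The upper bound}

From now on, $\lambda=\{k_1,\ldots,k_q\}$, $k=k_\lambda\ge2$ and $s\ge3$. We shall construct a bad $\lambda$-list assignment of $E(K_n)$ for $n=2^{28qks}$.

Let $C_1,\ldots,C_q$ be disjoint sets of colours with $|C_i|=2k_i-1$, and let $C$ be their union. So $|C|\le2k-1$.
\begin{itemize}
\item Let $\cL$ be the family of subsets of $C$ having exactly $k_i$ colours in $C_i$ for every $i$.
\item Let $\cD$ be the family of sets $D$ such that $D\subseteq C_i$ and $|D|=k_i$ for some $i$.
\end{itemize}
All our lists will be members of $\cL$. Since $\binom{2a-1}{a}\le4^{a-1}$, we have
$$|\cL|\le\prod_{i=1}^q4^{k_i-1}\le4^{k-1}\quad\text{and}\quad|\cD|\le\sum_{i=1}^q4^{k_i-1}\le4^{k-1}.$$
A subset of $C_i$ either contains $k_i$ colours of $C_i$ or omits $k_i$ colours of $C_i$. This gives the following.

\begin{observation}\label{obs-block}
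Every subset of $C$ contains a member of $\cL$ or is disjoint from a member of $\cD$.
\end{observation}

Let $U$ be a non-empty finite set. A \emph{system} on $U$ is a tuple $\cF=(\cF_c)_{c\in C}$, where each $\cF_c$ is a non-empty family of subsets of $U$ that is closed under taking subsets. A \emph{pattern} is a mapping $P:U\to\cL$. A \emph{cover} of $P$, with respect to $\cF$, is a mapping $\varphi:U\to C$ such that $\varphi(u)\in P(u)$ for all $u\in U$ and $\varphi^{-1}(c)\in\cF_c$ for all $c\in C$.

Let $\kappa=8^{-k}$. We say $\cF$ is \emph{rich} if the proportion of patterns that have a cover is at least $\exp(-\kappa|U|)$.

\begin{definition}
A pair $(D,X)$ with $D\in\cD$ and $X\subseteq U$ is \emph{reducible} for $\cF$ if
$$|X|\ge2^{-7k}|U|\quad\text{and}\quad X\in\cF_c\text{ for every }c\in D.$$
\end{definition}

In any one cover, different colours occupy disjoint sets. The next lemma nevertheless finds a single large set that is allowed for many colours. The extremal choice at the start of its proof resembles the standard way of passing to a spread subfamily, as in \cite{ALWZ}.

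\begin{lemma}\label{lem-reduce}
Every rich system has a reducible pair.
\end{lemma}

\begin{proof}
Let $\cF$ be a rich system on $U$. For $Z\subseteq U\times C$, we say a cover $\varphi$ \emph{avoids} $Z$ if $(u,\varphi(u))\notin Z$ for all $u\in U$. Let $p(Z)$ be the proportion of patterns that have a cover avoiding $Z$. Choose $Z$ so that
$$p(Z)\exp(\kappa|Z|)$$
is maximum. Comparing with $Z=\emptyset$, and using $|Z|\le(2k-1)|U|$, we get
\begin{equation}\label{eq-pZ}
p(Z)\ge\exp(-\kappa|U|-\kappa|Z|)\ge\exp(-2k\kappa|U|).
\end{equation}

\begin{claim}\label{clm-U0}
There are $D\in\cD$ and $U_0\subseteq U$ such that $|U_0|\ge2\cdot4^{-k}|U|$ and $U_0\times D$ is disjoint from $Z$.
\end{claim}

\begin{proof}
Let $Z_u=\{c:(u,c)\in Z\}$. Call $u$ \emph{blocked} if $Z_u$ contains a member of $\cL$, and let $b$ be the number of blocked elements. If a pattern $P$ has a cover avoiding $Z$, then $P(u)\not\subseteq Z_u$ for every $u$. The coordinates of a uniformly random pattern are independent, so $p(Z)\le\exp(-b/|\cL|)$. By (\ref{eq-pZ}),
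$$b\le2k\kappa|\cL||U|\le\frac{k}{2^{k+1}}|U|\le\frac{|U|}2.$$
If $u$ is not blocked, then $Z_u$ is disjoint from a member of $\cD$, by Observation \ref{obs-block}. As $|\cD|\le4^{k-1}$, the same member $D$ serves for at least $|U|/(2\cdot4^{k-1})$ elements.
\end{proof}

Let $\Omega$ be the set of patterns that have a cover avoiding $Z$. By (\ref{eq-pZ}), $\Omega\ne\emptyset$. For each $P\in\Omega$, fix one such cover $\varphi_P$. If $c\in D$ and $Y\subseteq U_0$, then $Z\cup(Y\times\{c\})$ has $|Z|+|Y|$ elements. So the choice of $Z$ implies
\begin{equation}\label{eq-avoid}
\big|\{P\in\Omega:\varphi_P(u)\ne c\text{ for all }u\in Y\}\big|\le\exp(-\kappa|Y|)\,|\Omega|.
\end{equation}

Let $\theta=\kappa/4$. We now divide $U_0$ into a set $X$ and sets $Y_c$, $c\in D$, keeping a separate set $\Omega_c$ of patterns for each $c\in D$. Initially $X=Y_c=\emptyset$ and $\Omega_c=\Omega$. Consider the elements $u\in U_0$ one at a time.
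\begin{itemize}
\item Suppose that for some $c\in D$, fewer than $\theta|\Omega_c|$ patterns $P\in\Omega_c$ have $\varphi_P(u)=c$. Choose one such $c$, put $u$ in $Y_c$, and delete these patterns from $\Omega_c$.
\item Otherwise put $u$ in $X$. For every $c\in D$, keep in $\Omega_c$ only the patterns $P$ with $\varphi_P(u)=c$.
\end{itemize}
At the end, for each $c\in D$,
\begin{equation}\label{eq-left}
|\Omega_c|\ge\theta^{|X|}(1-\theta)^{|Y_c|}|\Omega|>0.
\end{equation}
Each $P\in\Omega_c$ satisfies $X\subseteq\varphi_P^{-1}(c)$. Therefore $X\in\cF_c$ for every $c\in D$.

It remains to bound $|X|$. Each $P\in\Omega_c$ also satisfies $\varphi_P(u)\ne c$ for all $u\in Y_c$. As $1-\theta\ge\exp(-\kappa/2)$, inequalities (\ref{eq-avoid}) and (\ref{eq-left}) give
$$\theta^{|X|}\exp(-\kappa|Y_c|/2)\le\exp(-\kappa|Y_c|).$$
Hence
$$|Y_c|\le\frac2\kappa\ln\Big(\frac1\theta\Big)|X|=2\cdot8^k(3k+2)(\ln2)|X|\le6k\,8^k|X|.$$
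Since $|D|\le k$ and $7k^2\le8\cdot2^k$, it follows that
$$|U_0|=|X|+\sum_{c\in D}|Y_c|\le7k^2\,8^k|X|\le8\cdot16^k|X|.$$
By Claim \ref{clm-U0} and $k\ge2$, we have $|X|\ge|U|/(4\cdot64^k)\ge2^{-7k}|U|$. So $(D,X)$ is reducible.
\end{proof}

Next we choose the lists. Let $n=2^{28qks}$. Suppose $U\subseteq V(K_n)$ and $\psi$ colours the edges inside $U$ with colours from $C$. For $X\subseteq U$ and $c\in C$, let $\omega_c(X)$ be the largest size of a subset of $X$ all of whose edges have colour $c$. Thus $\omega_c(\emptyset)=0$, and $\omega_c(X)\ge1$ if $X\ne\emptyset$. For $t=(t_c)_{c\in C}\in\{1,\ldots,s-1\}^C$, let $\cF(U,\psi,t)$ be the system on $U$ given by
$$\cF_c=\{X\subseteq U:\omega_c(X)<t_c\}.$$

The proof of the next lemma follows an idea of Alon \cite{Alon}: take random lists, and apply a union bound over the colourings of a small part of the structure.

\begin{lemma}\label{lem-lists}
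There is a mapping $L:E(K_n)\to\cL$ with the following property. Let $U$ and $W$ be disjoint vertex sets with $|U|\ge8^{k+1}\ln n$ and $|W|=32^k|U|$, and let $\psi$ and $t$ be as above. If for every $w\in W$ the pattern $u\mapsto L(wu)$ has a cover with respect to $\cF(U,\psi,t)$, then $\cF(U,\psi,t)$ is rich.
\end{lemma}

\begin{proof}
Choose the lists $L(e)\in\cL$ uniformly and independently. Fix $(U,W,\psi,t)$ with $|U|=m\ge8^{k+1}\ln n$ and $|W|=32^km$, such that $\cF(U,\psi,t)$ is not rich. Here $\psi$ is an arbitrary colouring with colours from $C$, so the system does not depend on $L$. The patterns of the vertices of $W$ are independent and uniform. So they all have covers with probability at most
$$\exp(-\kappa m|W|)=\exp(-4^km^2).$$
For given $m$, the number of choices of $(U,W,\psi,t)$ is at most
$$n^{2\cdot32^km}\cdot(2k)^{m^2}\cdot s^{2k}.$$
Since $m\ge8^{k+1}\ln n$, $k\ge2$ and $s\le n$, each of these three factors is at most $\exp(4^km^2/4)$. Hence the property fails with probability at most
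$$\sum_{m\ge1}\exp(-4^km^2/4)\le\sum_{m\ge1}\exp(-4m^2)<1.$$
\end{proof}

Let $L$ be given by Lemma \ref{lem-lists}. Then $L$ is a $\lambda$-list assignment, with blocks $C_1,\ldots,C_q$. Suppose that $L$ is not bad, and let $\psi$ be an $L$-colouring of $E(K_n)$ with no monochromatic $K_s$. The numbers $\omega_c$ now refer to $\psi$. So
\begin{equation}\label{eq-range}
1\le\omega_c(X)\le s-1\quad\text{for all }c\in C\text{ and all non-empty }X\subseteq V(K_n).
\end{equation}
Let $T=2q(s-2)$, and let $n_j=2^{-13kj}n$ for $0\le j\le T$. Each $n_j$ is a power of $2$, and $n_j\ge2^{2qks+52qk}$.

\begin{claim}\label{clm-step}
Assume $0\le j<T$ and $V$ is a set of $n_j$ vertices. Then there are $D\in\cD$ and $V'\subseteq V$ such that $|V'|=n_{j+1}$ and $\omega_c(V')<\omega_c(V)$ for every $c\in D$.
\end{claim}

\begin{proof}
Let $m=2^{-6k}n_j$. As $qks\ge6$, we have $\ln n\le20qks\le2^{2qks}$. Therefore
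$$m\ge2^{2qks}\,2^{46qk}\ge8^{k+1}\ln n.$$
Since $(1+32^k)m\le n_j$, we can choose disjoint sets $U,W\subseteq V$ with $|U|=m$ and $|W|=32^km$. Let $t_c=\omega_c(V)$. Let $\cF$ be the system on $U$ defined by $t$ and the restriction of $\psi$ to $U$.

For $w\in W$, define $\varphi_w(u)=\psi(wu)\in L(wu)$ for $u\in U$. Adding $w$ to a clique of colour $c$ in $\varphi_w^{-1}(c)$ gives a larger clique of colour $c$ in $V$. Hence $\omega_c(\varphi_w^{-1}(c))<t_c$ for every $c$, and $\varphi_w$ is a cover of the pattern $u\mapsto L(wu)$.

By Lemma \ref{lem-lists}, $\cF$ is rich. By Lemma \ref{lem-reduce}, it has a reducible pair $(D,X)$. Then $|X|\ge2^{-7k}m=n_{j+1}$, and $\omega_c(X)<\omega_c(V)$ for every $c\in D$. Take $V'$ to be any subset of $X$ of size $n_{j+1}$.
\end{proof}

Starting from $V_0=V(K_n)$ and applying Claim \ref{clm-step} $T$ times, we obtain non-empty sets $V_0\supseteq V_1\supseteq\cdots\supseteq V_T$. For each block $C_i$, the sum $\sum_{c\in C_i}\omega_c(V_j)$ is non-increasing in $j$. It drops by at least $k_i$ at each step whose set $D$ lies in $C_i$. By (\ref{eq-range}), its total drop is at most $(2k_i-1)(s-2)$. So fewer than $2(s-2)$ steps use the block $C_i$. Summing over the $q$ blocks gives $T<2q(s-2)$, a contradiction.

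Hence $L$ is bad, and $R_\lambda(K_s)\le2^{28|\lambda|ks}$. Taking $\lambda=\{k\}$ gives $R_\ell(K_s,k)\le2^{28ks}$. Together with Section 2, this proves Theorem \ref{thm-main}.

\end{document}
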